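\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^N}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Compactness and a Bahri--Coron-type theorem for the critical Dirichlet problem for the logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem $L_\Delta u=k\,u\ln u$ for the logarithmic Laplacian at the critical value $k=4/N$. We prove that its positive solutions form a compact set in every bounded domain of class $C^2$, and that a positive solution exists whenever the domain is not contractible. Both facts follow from a blow-up analysis without energy assumptions: an unbounded sequence of positive solutions with $0<k_0\le k\le 4/N$ must be strictly subcritical and consists of exactly one bubble.
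\end{abstract}

\section{Introduction}

This paper is about the positive solutions of
\begin{equation}\label{P}
L_\Delta u=k\,u\ln u\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{equation}
where $k>0$ and, throughout, $\Omega\subset\R^N$ ($N\ge1$) is a nonempty bounded open set of class $C^2$. The logarithmic Laplacian $L_\Delta$, introduced by Chen and Weth \cite{CW}, is the derivative of $(-\Delta)^s$ at $s=0$. Its symbol is $2\ln|\xi|$ and, for any $r>0$,
\begin{equation}\label{L}
L_\Delta u(x)=c_N\int_{B_r(x)}\frac{u(x)-u(y)}{|x-y|^N}\,dy-c_N\int_{\R^N\setminus B_r(x)}\frac{u(y)}{|x-y|^N}\,dy+(\rho_N-2\ln r)\,u(x).
\end{equation}
Here $c_N=2/|\mathbb S^{N-1}|$, $\rho_N=2\ln2+\Psi(\frac N2)+\Psi(1)$, and $\Psi$ is the digamma function.

Problem \eqref{P} is the small order limit of the Lane--Emden equation $(-\Delta)^su=u^{1+ks}$, see \cite{HS}. The Sobolev exponent corresponds to
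\[
k_*:=\frac4N .
\]
For $k=k_*$ the equation is conformally invariant, and in $\R^N$ it is solved by the \emph{bubbles}
\[
U_{a,\lambda}(x):=\beta\Big(\frac{2\lambda}{1+\lambda^2|x-a|^2}\Big)^{N/2},\qquad \beta:=e^{\frac N2\Psi(\frac N2)},\quad a\in\R^N,\ \lambda>0 .
\]
They all have the mass $m_*:=\|U_{a,\lambda}\|_2^2=\beta^2|\Sp|$. Frank, K\"onig, and Tang \cite{FKT} (for finite energy solutions on the sphere) and Chen and Zhou \cite{CZ} (for classical solutions) showed that there are no other positive entire solutions.

In bounded domains, least-energy solutions exist for $0<k<k_*$ \cite{HS}; see \cite{AGV} for perturbed problems in the same range. Hern\'andez-Santamar\'ia, L\'opez R\'ios, and Salda\~na \cite{HLS} found the optimal boundary rate $\ell^{1/2}(d)$ for $L_\Delta$, where
\[
d(x):=\dist(x,\partial\Omega),\qquad \ell(r):=|\ln\min\{r,0.1\}|^{-1}.
\]
They deduced the uniqueness of bounded positive solutions for $k<0$, and left uniqueness and multiplicity for $k>0$ as an open question. Recently, Sen \cite{Sen} proved a Pohozaev identity which excludes bounded solutions in strictly star-shaped domains if $k>k_*$. The case $k=k_*$ is left open there, and we know of no general existence or compactness result for it.

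Our first result says that, despite the conformal invariance, positive solutions of the critical problem cannot blow up. No bound on the energy and no geometric condition on $\Omega$ is assumed. Solutions are understood weakly, in the energy space $\cH(\Omega)$ described below.

\begin{theorem}[Compactness]\label{T:comp}
Let $0<k\le k_*$. The (possibly empty) set of positive solutions of \eqref{P} is compact in $C(\overline\Omega)$ and in $\cH(\Omega)$. There is $C=C(\Omega,k)>1$ such that every positive solution satisfies
\[
C^{-1}\ell^{1/2}(d(x))\le u(x)\le C\,\ell^{1/2}(d(x))\qquad\text{for }x\in\Omega .
\]
\end{theorem}

For $-\Delta u=u^{\frac{N+2}{N-2}}$, Coron \cite{Co} found a positive solution in domains with a small hole, and Bahri and Coron \cite{BC} in all domains with nontrivial $\mathbb Z_2$-homology. Brezis \cite{Br} asked whether it is enough that the domain is not contractible. For the logarithmic Laplacian the answer is yes. We write $\cat(\Omega)$ for the Lusternik--Schnirelmann category of $\Omega$ in itself.

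\begin{theorem}[Existence]\label{T:ex}
Assume that $\Omega$ is not contractible.
\begin{enumerate}
\item[i)] For $k=k_*$, problem \eqref{P} has a positive solution with $\|u\|_2^2\le 2m_*$.
\item[ii)] There is $\eps_0>0$ such that \eqref{P} has a bounded positive solution if $k_*<k<k_*+\eps_0$, and at least $\cat(\Omega)+1$ positive solutions if $k_*-\eps_0<k<k_*$.
\end{enumerate}
If, instead, $\Omega$ is star-shaped with respect to one of its points, then there is no positive solution for $k=k_*$.
\end{theorem}

Both theorems rest on the following description of blow-up. Let
\[
\cR(a):=\int_{\R^N\setminus\Omega}|x-a|^{-2N}\,dx,\qquad a\in\Omega .
\]

\begin{theorem}[Only one bubble]\label{T:blow}
Let $0<k_0\le k_n\le k_*$ and let $u_n$ be positive solutions of \eqref{P} with $k=k_n$ and $\|u_n\|_\infty\to\infty$. Then, along a subsequence, there are $a_n\to a_0\in\Omega$ and $\lambda_n\to\infty$ such that
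\[
\|u_n-U_{a_n,\lambda_n}\|_2\to0,\qquad u_n\le(1+o(1))\,U_{a_n,\lambda_n}\quad\text{in }\R^N,
\]
and
\begin{equation}\label{rate}
\lim_{n\to\infty}\,(k_*-k_n)\frac{\lambda_n^N}{\ln\lambda_n}=\frac{2^{N+2}}{|\Sp|}\,\cR(a_0)>0 .
\end{equation}
If $N\ge2$, then $\nabla\cR(a_0)=0$.
\end{theorem}

For one-bubble solutions of the classical problem, the rate and the location are due to Han \cite{Han} and Rey \cite{Rey}. The blow-up of \emph{least-energy} solutions for $L_\Delta$ is the subject of the recent preprint \cite{BU}, and we claim no priority in that special case. What matters here is that Theorem~\ref{T:blow} covers \emph{all} positive solutions. This has no counterpart for the Laplacian, where slightly subcritical solutions may develop several bubbles \cite{BLR}.

Heuristically, the difference comes from the decay $|x|^{-N}$ of the bubbles, which just fails to be integrable. Two bubbles of width $1/\lambda$ interact at order at least $\lambda^{-N}\ln^2\lambda$, while the Dirichlet condition acts at order $\lambda^{-N}\ln\lambda$. The two effects therefore cannot balance.

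The proof does not decompose $u_n$ into bubbles. We divide $u_n$ by the highest bubble and regard the quotient $w$ as a function on a sphere with a small hole. An identity of Kazdan--Warner type \cite{KW} and a linear estimate in $L^1$ bound the entropy $\int(w\ln w-w+1)$ by $C\lambda^{-N}\ln\lambda$, which is too small to allow a second bubble. Once this is known, the same identity gives \eqref{rate}. For Theorem~\ref{T:ex} we use the barycenter method of \cite{Co,BCe} to produce slightly subcritical solutions with mass bounded away from $m_*$. By Theorem~\ref{T:blow}, they survive in the limit $k\to k_*$.

Positivity is used throughout, and we obtain no information on sign-changing solutions.

Section~\ref{S:sphere} transfers the problem to the sphere. Section~\ref{S:kelvin} identifies the limit profiles and excludes blow-up at the boundary. Theorem~\ref{T:blow} is proved in Section~\ref{S:blow}, and Theorems~\ref{T:comp} and~\ref{T:ex} in Section~\ref{S:app}. Two regularity lemmas are proved in the Appendix.

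\subsection*{Notation}

We set $U:=U_{0,1}$, $u_\pm:=\max\{\pm u,0\}$, $\ln_+t:=\ln\max\{t,1\}$, and $L^1_0:=L^1(\R^N,(1+|x|)^{-N}dx)$. The Hilbert space $\cH(\Omega)$ consists of those $u\in L^2(\R^N)$ which vanish outside $\Omega$ and have finite squared norm
\[
\cE(u,u):=\frac{c_N}{2}\iint_{|x-y|<1}\frac{(u(x)-u(y))^2}{|x-y|^N}\,dx\,dy .
\]
The bilinear form of $L_\Delta$ is, for any $r>0$,
\begin{equation}\label{EL}
\cE_L(u,v):=\frac{c_N}2\iint_{|x-y|<r}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^N}-c_N\iint_{|x-y|\ge r}\frac{u(x)v(y)}{|x-y|^N}+(\rho_N-2\ln r)\int uv .
\end{equation}
The form $\cE_L-\cE$ is bounded on $L^2(\Omega)$, and $\cH(\Omega)$ embeds compactly into $L^2(\Omega)$, see \cite{CW,HS}. Beckner's inequality (\cite[Theorem 3]{Be}, and \cite{HS} for this normalization) states that
\begin{equation}\label{LS}
\cD(u):=\cE_L(u,u)-k_*\int u^2\ln\frac{|u|}{\|u\|_2}-S\|u\|_2^2\ge0,\qquad S:=\frac2N\ln m_*,
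\end{equation}
for $u\in\cH(B_R)$ and all $R>0$. The deficit $\cD$ is invariant under translations and under $L^2$-preserving dilations. It tends to $0$ along smooth radial cutoffs of the extremal $U$.

A \emph{positive solution} of \eqref{P} is a nonnegative $u\in\cH(\Omega)\setminus\{0\}$ with $\cE_L(u,\varphi)=k\int_\Omega\varphi\,u\ln u$ for all $\varphi\in\cH(\Omega)$. A \emph{classical solution} in an open set $O$ is a nonnegative $v\in L^1_0\setminus\{0\}$ which is locally H\"older continuous in $O$ and satisfies $L_\Delta v=kv\ln v$ at every point of $O$. Such a $v$ is positive in $O$, since $L_\Delta v<0$ at a zero. By \eqref{L}, the equation is invariant under $v\mapsto\lambda^{-2/k}v(a+\cdot/\lambda)$, and
\begin{equation}\label{prod}
L_\Delta(\zeta v)(x)=\zeta(x)L_\Delta v(x)+c_N\int_{\R^N}\frac{(\zeta(x)-\zeta(y))\,v(y)}{|x-y|^N}\,dy .
\end{equation}

We use two results of \cite{HLS}. By \cite[Theorem 1.1]{HLS}, a bounded weak solution $u\in\cH(\Omega)$ of $L_\Delta u=f\in L^\infty(\Omega)$ is continuous in $\R^N$ and satisfies
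\begin{equation}\label{bdry}
|u|\le C(\Omega)\,(\|u\|_\infty+\|f\|_\infty)\,\ell^{1/2}(d)\quad\text{in }\Omega,
\end{equation}
where the form of the constant follows from the closed graph theorem. By \cite[Theorem 1.2]{HLS}, for a small ball $B$ the problem $L_\Delta\tau_B=1$ in $B$, $\tau_B=0$ outside $B$, has a continuous pointwise solution, which is comparable to $\ell^{1/2}(\dist(\cdot,\partial B))$ in $B$.

By Lemma~\ref{A:bdd}, \eqref{bdry}, and Lemma~\ref{A:int}, every positive solution with $0<k\le k_*$ is continuous in $\R^N$ and is a classical solution in $\Omega$.

\section{The problem on the sphere}\label{S:sphere}

In this section we rewrite the equation on $\Sp$ and prove two linear lemmas. Given $a$ and $\lambda$, let
\[
p(x):=\frac{2\lambda}{1+\lambda^2|x-a|^2},\qquad \sigma(x)=\sigma_{a,\lambda}(x):=\Big(p(x)(x-a),\,1-\frac{p(x)}\lambda\Big).
\]
Then $\sigma$ maps $\R^N$ conformally onto $\Sp\setminus\{P\}$, where $P:=e_{N+1}$, and maps $B_{1/\lambda}(a)$ onto $\Sp_-:=\{\xi_{N+1}<0\}$. Moreover,
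\begin{equation}\label{conf}
d\xi=p^Ndx,\qquad|\sigma(x)-\sigma(y)|^2=p(x)p(y)|x-y|^2,\qquad|\sigma(x)-P|^2=2p(x)/\lambda .
\end{equation}
Define
\[
Hw(\xi):=c_N\int_{\Sp}\frac{w(\xi)-w(\eta)}{|\xi-\eta|^N}\,d\eta .
\]
If $v=U_{a,\lambda}\,w\circ\sigma$, then $v\in L^1_0$ exactly when $w\in L^1(\Sp)$. From \eqref{prod}, \eqref{conf}, and the equation of the bubble we get $L_\Delta v=U_{a,\lambda}(Hw+k_*w\ln U_{a,\lambda})$. Hence $L_\Delta v=kv\ln v$ becomes
\begin{equation}\label{eqw}
Hw=w\,(k\ln w-\eps\ln U_{a,\lambda}),\qquad \eps:=k_*-k .
\end{equation}
On spherical harmonics of degree $j$, the operator $H$ acts as multiplication by $2\Psi(j+\frac N2)-2\Psi(\frac N2)$, see \cite{FKT}. These numbers increase strictly with $j$, and the one with $j=1$ is $k_*$. Thus the kernel of $H-k_*$ is spanned by $\xi_1,\dots,\xi_{N+1}$.

For $\theta>0$, let $J_\theta$ be the integral operator with kernel $c_N\max\{|\xi-\eta|,\theta\}^{-N}$. The constant $A_\theta:=J_\theta1$ satisfies $A_\theta\ge2\ln\frac1\theta-C$. We have
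\begin{equation}\label{split}
H=H_\theta+A_\theta-J_\theta,
\end{equation}
where $H_\theta$ has the same form as $H$, with a smaller nonnegative symmetric kernel supported in $\{|\xi-\eta|\le\theta\}$. In particular, if $Z\in L^1(\Sp)$ attains its maximum at $\xi$ and is H\"older continuous near $\xi$, then
\begin{equation}\label{max}
HZ(\xi)\ge A_\theta Z(\xi)-J_\theta Z(\xi)\ge A_\theta Z(\xi)-c_N\theta^{-N}\|Z_+\|_1 .
\end{equation}
We also need the barrier $b_Q(\xi):=|\xi-Q|^{-\gamma}$, where $Q\in\Sp$ and $\gamma:=N-\frac14$. For $\theta=|\xi-Q|/2$, both $|H_\theta b_Q(\xi)|$ and $J_\theta b_Q(\xi)$ are at most $Cb_Q(\xi)$, because $0<\gamma<N$. So $Hb_Q\ge(-2\ln|\xi-Q|-C)b_Q$, and for every $A\ge0$
\begin{equation}\label{barrier}
Hb_Q\ge A\,b_Q-C(A)\qquad\text{in }\Sp\setminus\{Q\}.
\end{equation}

\begin{lemma}\label{L:mp}
Let $Z\ge0$ be bounded and continuous on $\Sp\setminus\{Q\}$. Assume that in $\{Z>0\}$ it is locally H\"older continuous and satisfies $HZ\le AZ$, with $A\in\R$. If $A<0$, or if $|\{Z>0\}|$ is smaller than a positive constant depending only on $A$ and $N$, then $Z=0$.
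\end{lemma}

\begin{proof}
Suppose that $M:=\sup Z>0$. For small $\tau>0$, the function $Z-\tau b_Q$ attains a positive maximum $M_\tau$, and $M_\tau\to M$ as $\tau\to0$. At the maximum point, \eqref{barrier} gives $0\le H(Z-\tau b_Q)\le AZ+C\tau$. This is impossible for small $\tau$ if $A<0$. If $A\ge0$, we use \eqref{max} and let $\tau\to0$ to get $A_\theta-A\le c_N\theta^{-N}|\{Z>0\}|$. It remains to fix $\theta$ with $A_\theta\ge A+1$.
\end{proof}

In the next lemma, $H\phi$ is taken in the sense of distributions.

\begin{lemma}\label{L:lin}
The set $\{\phi:\|\phi\|_1+\|H\phi\|_1\le1\}$ is relatively compact in $L^1(\Sp)$. Moreover,
\[
\|\phi\|_1\le C\|(H-k_*)\phi\|_1\qquad\text{whenever }\phi,H\phi\in L^1(\Sp)\text{ and }\int_{\Sp_-}\phi\,\xi\,d\xi=0 .
\]
\end{lemma}

\begin{proof}
For smooth $\phi$, the symmetry of the kernel gives $\int\operatorname{sign}(\phi)H_\theta\phi\ge0$. By \eqref{split},
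\[
A_\theta\|\phi\|_1\le\|H\phi\|_1+\|J_\theta\phi\|_1 .
\]
This extends to all $\phi$ with $\phi,H\phi\in L^1$ by mollifying over the rotation group, which commutes with $H$. Each $J_\theta$ is compact on $L^1$, and $A_\theta\to\infty$ as $\theta\to0$. Applying the inequality to differences along a diagonal subsequence proves the first claim.

If the second claim were false, the first would give $\phi$ with $\|\phi\|_1=1$, $(H-k_*)\phi=0$, and $\int_{\Sp_-}\phi\,\xi=0$. Then $\phi$ is linear, so $\int_{\Sp_-}\phi^2=0$ and $\phi=0$, a contradiction.
\end{proof}

\section{Limit profiles and boundary bounds via the Kelvin transform}\label{S:kelvin}

The purpose of this section is to prove the following two statements.

\begin{proposition}\label{P:prof}
Let $k_n\le k_*$, $k_n\to k>0$, and $R_n\to\infty$. Let $v_n$ be classical solutions in $B_{R_n}$ with coefficient $k_n$. If $v_n(0)=U(0)$ and $\limsup_n\sup_{B_R}v_n\le U(0)$ for every $R$, then $k=k_*$ and $v_n\to U$ locally uniformly.
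\end{proposition}

\begin{proposition}\label{P:bd}
There are $r_0,C>0$, depending only on $\Omega$, such that every positive solution of \eqref{P} with $0<k\le k_*$ satisfies $u\le C\min\{\|u\|_1,e^{C/k}\}$ in $\{d<r_0\}$.
\end{proposition}

Both follow from the method of moving spheres \cite{LZ}, which was adapted to $H$ in \cite{FKT}; see \cite{PS} for moving planes for $L_\Delta$. The use of reflections to obtain boundary bounds goes back to \cite{FLN}. For $z\in\R^N$ and $r>0$, set
\[
x^{z,r}:=z+r^2\frac{x-z}{|x-z|^2},\qquad v_{z,r}(x):=\Big(\frac r{|x-z|}\Big)^Nv(x^{z,r}).
\]

\begin{lemma}\label{L:ms}
Let $0<k\le k_*$, and let $v\in C(\R^N)\cap L^\infty(\R^N)$ be a classical solution in $O$ which vanishes outside $O$. Let $z\in\R^N$ and $R\in(0,\infty]$, and assume that $x^{z,r}\in O$ whenever $x\in O$ and $0<|x-z|<r<R$. Then one of the following holds:
\begin{enumerate}
\item[a)] $v\le v_{z,r}$ in $B_r(z)\setminus\{z\}$ for every $r<R$;
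\item[b)] $v\equiv v_{z,r}$ for some $r<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=U_{z,1/r}\,w\circ\sigma$ with $\sigma=\sigma_{z,1/r}$. The inversion becomes the reflection $\xi\mapsto\xi^*$ in the equator, and $v_{z,r}$ corresponds to $w^*(\xi):=w(\xi^*)$. Let $W:=w-w^*$, $Z:=W_+1_{\Sp_-}$, and $Y:=W_-1_{\Sp_-}$, so that $W=Z-Z^*-(Y-Y^*)$. The function $Z$ is bounded, and it is continuous away from $Q:=-P$.

Let $\xi=\sigma(x)$ with $x\in O$, $0<|x-z|<r$, and $W(\xi)\ge0$. Equation \eqref{eqw} holds at $\xi$ and at $\xi^*$. Its right-hand side is convex in $w$. Since $\eps\ge0$ and $U_{z,1/r}(x^{z,r})\le U_{z,1/r}(x)$, we obtain
\begin{equation}\label{HW}
HW(\xi)\le\big(k+k\ln v(x)-k_*\ln U_{z,1/r}(x)\big)W(\xi)\le(C+2\ln r)\,W(\xi),
\end{equation}
with $C$ independent of $r$. At such a point we also have $HZ^*(\xi)\le0$ and
\begin{equation}\label{HY}
H(Y-Y^*)(\xi)=-c_N\int_{\Sp_-}Y(\eta)\big(|\xi-\eta|^{-N}-|\xi-\eta^*|^{-N}\big)\,d\eta\le0 .
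\end{equation}
Therefore $HZ\le(C+2\ln r)Z$ in $\{Z>0\}$, and Lemma~\ref{L:mp} gives $Z=0$ for small $r$.

Let $\bar r\le R$ be maximal such that $Z=0$ for all $r<\bar r$. Suppose that $\bar r<R$ and $v\not\equiv v_{z,\bar r}$. For $r=\bar r$ we have $Z=0$ by continuity, and $Y\ne0$. If $W(\xi)=0$ at a point $\xi$ as above, then \eqref{HY} is strict and $HW(\xi)>0$, contrary to \eqref{HW}. So $v<v_{z,\bar r}$ in $O\cap B_{\bar r}(z)\setminus\{z\}$. Since $Z$ vanishes outside $\sigma(O)$, it follows that $|\{Z>0\}|\to0$ as $r\downarrow\bar r$. By Lemma~\ref{L:mp}, this contradicts the maximality of $\bar r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:prof}]
By Lemma~\ref{A:int}, every subsequence has a further subsequence along which $v_n\to v\in C^{1/2}_{loc}\cap L^1_0$ locally uniformly and $\|v_n\|_{L^1_0}\to\|v\|_{L^1_0}+\nu$, with $0\le\nu<\infty$. Moreover, $0\le v\le v(0)=U(0)$. For $\zeta\in C_c^\infty(\R^N)$ we have $(1+|y|)^NL_\Delta\zeta(y)\to-c_N\int\zeta$ as $|y|\to\infty$. Passing to the limit in the equation gives
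\[
\int v\,L_\Delta\zeta-c_N\nu\int\zeta=k\int\zeta\,v\ln v .
\]
Take translates of a fixed nonnegative $\zeta\ne0$ supported in $B_1$. Since $L_\Delta\zeta\le0$ outside $B_1$, we get $\nu\le C\int_{B_1(z)}(v+\sqrt v)$ for all $z$. The infimum of the right-hand side is $0$, because $v\in L^1_0$. Hence $\nu=0$, and $v$ is a bounded classical solution in $\R^N$.

Entire solutions are classified in \cite{CZ}. The bounded case also follows from Lemma~\ref{L:ms} with $R=\infty$, as we now show. Suppose that a) holds for every $z$. Given $x\ne y$ and $\tau>0$, the center $z=x-\tau(y-x)$ yields $v(x)\le(1+1/\tau)^{N/2}v(y)$. So $v$ is a positive constant, which contradicts $v\in L^1_0$.

Thus b) holds for some $z$, that is, $w=w^*$. Then \eqref{eqw} forces $\eps=0$, and $w$ is H\"older continuous on all of $\Sp$. By \cite[Theorem 1]{FKT}, the nontrivial nonnegative finite energy solutions of $Hw=k_*w\ln w$ on $\Sp$ are exactly those corresponding to bubbles. Since $\max v=v(0)=U(0)$, we conclude that $v=U$.
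\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bd}]
Choose $r_0$ so small that, within distance $100r_0$ of any boundary point, $\Omega$ is the region above a $\frac1{100}$-Lipschitz graph over the tangent plane. Let $x\in\Omega$ with $d(x)<r_0$. We use coordinates in which the nearest boundary point is $0$ and $x=d(x)e_N$. For $y\in B:=B_{r_0}(x+4r_0e_N)$, put $z:=2x-y$. Then $z_N<-2r_0$, $|z|<5r_0$, and $|x-z|<5r_0$.

Every $x'\in\Omega\cap B_{8r_0}(z)$ satisfies $(x'-z)_N>r_0>|x'-z|/8$. Hence $\dist(z,\Omega)\ge r_0$, and the ray from $z$ through $x'$ stays in $\Omega$ from $x'$ until it leaves $B_{100r_0}$. For $r<8r_0$, the inversion maps $\Omega$ into $B_{64r_0}(z)\subset B_{69r_0}$. So Lemma~\ref{L:ms} applies with $R=8r_0$, and b) is impossible because $\Omega\not\subset B_{69r_0}$. For $r=\sqrt2|x-z|$ we have $x^{z,r}=y$. Therefore $B\subset\Omega$ and
\[
u(x)\le2^{N/2}\inf_Bu\le C\|u\|_1 .
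\]

Now let $\zeta\in C_c^\infty(B)$ be a translate of a fixed nonnegative nonzero function. Since $L_\Delta\zeta$ is continuous and negative on $\{\zeta=0\}$, we have $L_\Delta\zeta\le C\zeta$. Some multiple $\tau\zeta$ touches $u$ from below at a point $y\in B$. There $ku\ln u\le\tau L_\Delta\zeta\le Cu$, and so $\inf_Bu\le e^{C/k}$.
\end{proof}

\section{Blow-up analysis}\label{S:blow}

In this section we prove Theorem~\ref{T:blow}. Let $k_n$ and $u_n$ be as in its statement. We pass to subsequences freely, and $c,C>0$ do not depend on $n$. We begin by choosing the parameters.

\begin{lemma}\label{L:par}
We have $k_n\to k_*$. There are $a_n\to a_0\in\Omega$ and $\lambda_n\to\infty$ such that $v_n:=\lambda_n^{-2/k_n}u_n(a_n+\cdot/\lambda_n)$ satisfies $v_n\le2U(0)$, $v_n\to U$ locally uniformly, and $\int_{B_1}(v_n-U)\,U\sigma_{0,1}\,dy=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:bd}, the maximum points of $u_n$ lie in $\{d\ge r_0\}$ for large $n$. Let $\tilde v_n$ be the rescaling of $u_n$ at such a point with $\tilde v_n(0)=U(0)$. Proposition~\ref{P:prof} gives $k_n\to k_*$ and $\tilde v_n\to U$. The continuous $\R^{N+1}$-valued maps
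\[
(z,\mu)\mapsto\int_{B_1}\big(\mu^{-2/k_n}\tilde v_n(z+y/\mu)-U(y)\big)\,U(y)\sigma_{0,1}(y)\,dy
\]
converge uniformly near $(0,1)$ to a smooth map which vanishes at $(0,1)$. The derivatives of $\mu^{-N/2}U(z+y/\mu)$ at $(0,1)$ are $\pm\frac N2$ times the components of $U\sigma_{0,1}$. So the limit map has an invertible differential there. By the Brouwer degree, the maps above have zeros $(z_n,\mu_n)\to(0,1)$, and these define $a_n$ and $\lambda_n$.
\end{proof}

From now on we omit the index $n$, and $p,\sigma$ refer to $(a,\lambda)=(a_n,\lambda_n)$. Define $w\in C(\Sp)$ by $v=U\,w\circ\sigma_{0,1}$, that is,
\[
u=\alpha\,U_{a,\lambda}\,w\circ\sigma,\qquad\alpha:=\lambda^{2/k-N/2}\ge1 .
\]
Set
\[
\phi:=w-1,\qquad\Phi(w):=w\ln w-w+1,\qquad D:=\sigma(\Omega),\qquad K:=\Sp\setminus D,\qquad\omega:=\lambda^{-N}\ln\lambda .
\]
Note that $0\le\Phi(w)\le\phi^2$. By Lemma~\ref{L:par}, $\phi\to0$ locally uniformly in $\Sp\setminus\{P\}$ and $\int_{\Sp_-}\phi\,\xi=0$. Since $a\to a_0\in\Omega$,
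\begin{equation}\label{p}
p\ge\frac c\lambda\ \text{ in }\Omega,\qquad p(y)\le\frac{C}{\lambda(1+|y|)^2}\ \text{ in }\R^N\setminus\Omega,\qquad|\xi-P|\le\frac C\lambda\ \text{ in }K .
\end{equation}
Let $V:=-\ln U\circ\sigma_{0,1}^{-1}=-\ln\beta-\frac N2\ln(1-\xi_{N+1})$, so that $|V|\le C\ln\lambda$ in $D$. We have $-\Delta_{\Sp}\xi_{N+1}=N\xi_{N+1}$ and $\nabla V\cdot\nabla\xi_{N+1}=\frac N2(1+\xi_{N+1})$. Symmetry and an integration by parts give
\begin{equation}\label{V}
\int_{\Sp}(V-1)\,\xi\,d\xi=\tfrac12|\Sp|\,P .
\end{equation}
By \eqref{eqw} applied to $v$,
\begin{equation}\label{eqD}
H\phi=kw\ln w+\eps Vw\quad\text{in }D .
\end{equation}
In the interior of $K$ we have $H\phi=-g$, where $g(\xi):=c_N\int_Dw(\eta)|\xi-\eta|^{-N}d\eta$ is nonnegative and belongs to $L^1(K)$. The two equations combine into
\begin{equation}\label{eqS}
(H-k_*)\phi=k\Phi(w)+\eps(Vw-\phi)-g1_K .
\end{equation}
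This holds in the sense of distributions on all of $\Sp$. Indeed, let $\chi_\tau$ be a cutoff which equals $1$ near $\partial D$, is supported within distance $\tau$ of $\partial D$, and has gradient $O(1/\tau)$. For fixed $n$ and smooth $\psi$, we have $\|H(\chi_\tau\psi)\|_1=O(\tau|\ln\tau|)$. Since $w$ is bounded, $\partial D$ does not contribute.

Testing \eqref{eqS} with the coordinate functions gives the key identity
\begin{equation}\label{KW}
\int_Kg\,\xi=k\int_{\Sp}\Phi(w)\,\xi+\eps\int_{\Sp}w\,(V-1)\,\xi .
\end{equation}
Finally, for $\eta\in D$ let $\kappa(\eta):=c_N\int_K|\xi-\eta|^{-N}d\xi$. By \eqref{conf} and \eqref{p},
\begin{equation}\label{kappa}
\kappa(\sigma(x))=c_N\int_{\R^N\setminus\Omega}\Big(\frac{p(y)}{p(x)}\Big)^{N/2}\frac{dy}{|x-y|^N}\le C\,m(x)\,(1+|\ln d(x)|),\qquad m:=(\lambda p)^{-N/2}.
\end{equation}
We also regard $m$ as a function on $D$. There it satisfies
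\begin{equation}\label{m}
m\le C,\qquad\int_Dm=\lambda^{-N/2}\int_\Omega p^{N/2}\,dx\le C\omega,\qquad m^2\,d\xi=\lambda^{-N}dx .
\end{equation}

\begin{lemma}[Entropy bound]\label{L:ent}
We have $\eps+\int_{\Sp}\Phi(w)+\|\phi\|_1+\|H\phi\|_1\le C\omega$. In particular, $\alpha\to1$.
\end{lemma}

\begin{proof}
Let
\[
G:=\int_Kg,\qquad I:=\int_{\Sp}\Phi(w)+\eps\int_{\Sp}w\,(1+|V|).
\]
Since $\int w\ge c$, we have $\eps\le CI$. Hence \eqref{eqS} and Lemma~\ref{L:lin} give
\begin{equation}\label{L1}
\|\phi\|_1+\|H\phi\|_1\le C(I+G).
\end{equation}

Write $t:=\xi_{N+1}$. By \eqref{V}, we can fix $t_0\in(\frac12,1)$ such that $V\ge3$ on $\{t>t_0\}$ and $\int_{\{t\le t_0\}}(V-1)t>0$. On $\{t>t_0\}$ we have $\Phi(w)t\ge\frac12\Phi(w)$ and $(V-1)t\ge\frac14(1+|V|)$. On $\{t\le t_0\}$ we have $w\to1$ uniformly, and therefore
\[
\int_{\{t\le t_0\}}\Phi(w)\le o(1)\|\phi\|_1,\qquad\int_{\{t\le t_0\}}w\,(V-1)\,t\ge c\int_{\{t\le t_0\}}w\,(1+|V|).
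\]
Since $\eps\ge0$, the last component of \eqref{KW} together with \eqref{L1} yields $G\ge cI-o(1)(I+G)$. Thus $I\le CG$.

By Fubini's theorem, $G=\int_Dw\kappa$. The measure $wm\,d\xi$ is a constant multiple of $u\,dx$, and Proposition~\ref{P:bd} implies $\int_\Omega u\,(1+|\ln d|)\le C\int_\Omega u$. So \eqref{kappa} gives $G\le C\int_Dwm$. For each $\tau>0$ there is $C_\tau$ with $w\le\tau\Phi(w)+C_\tau$. By \eqref{m},
\[
G\le C\tau I+CC_\tau\omega\le C\tau G+CC_\tau\omega .
\]
A small fixed $\tau$ gives $I+G\le C\omega$, and the bound follows from \eqref{L1}. Lastly, $\ln\alpha\le C\eps\ln\lambda\to0$.
\end{proof}

\begin{lemma}[No second bubble]\label{L:one}
We have $\max w\to1$.
\end{lemma}

\begin{proof}
Suppose that $M:=\max w=w(\sigma(\bar x))\ge1+c$ along a subsequence. We use \eqref{max} with $Z=\phi$ and $\theta^N=\omega/M$. By \eqref{eqD} and Lemma~\ref{L:ent},
\[
\frac2N(M-1)\ln\frac M\omega\le\frac4NM\ln M+CM\le(M-1)\Big(\frac4N\ln M+C\Big).
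\]
Hence $M\ge c/\omega=c\lambda^N/\ln\lambda$. By \eqref{p}, $u(\bar x)\ge c\lambda^{N/2}/\ln\lambda\to\infty$, so $d(\bar x)\ge r_0$ by Proposition~\ref{P:bd}. Since $v\le2U(0)$, we also have $M\le2(1+\lambda^2|\bar x-a|^2)^{N/2}$. Therefore $|\bar x-a|\ge c(\ln\lambda)^{-1/N}$.

Define $\mu$ by $u(\bar x)=\mu^{2/k}U(0)$. Then $\sqrt\lambda\le\mu\le C\lambda$, and so $\mu|\bar x-a|\to\infty$. The function $\hat v(y):=\mu^{-2/k}u(\bar x+y/\mu)$ satisfies
\[
\frac{\hat v(y)}{U(0)}=\frac{w(\sigma(\bar x+y/\mu))}{M}\cdot\frac{U_{a,\lambda}(\bar x+y/\mu)}{U_{a,\lambda}(\bar x)} .
\]
The first factor is at most $1$, and the second tends to $1$ locally uniformly. By Proposition~\ref{P:prof}, $\hat v\to U$ locally uniformly.

Fix $R>0$. For large $n$ we have $w\ge c_RM$ on $\sigma(B_{R/\mu}(\bar x))$, and hence $\Phi(w)\ge\frac N2w\ln\lambda$ there. Moreover, $w\,d\xi=(\alpha\beta)^{-1}p^{N/2}u\,dx\ge c\lambda^{-N/2}u\,dx$ in $\Omega$. Using $\mu^{2/k-N}\ge\mu^{-N/2}\ge c\lambda^{-N/2}$, we obtain
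\[
C\omega\ge\int_{\Sp}\Phi(w)\ge c\,\lambda^{-N/2}\ln\lambda\int_{B_{R/\mu}(\bar x)}u\,dx\ge c\,\omega\int_{B_R}\hat v\,dy,
\]
with $c$ and $C$ independent of $R$. So $\int_{B_R}U\le C$ for every $R$. This is false, because $U\notin L^1(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:blow}]
\emph{The profile.} By Lemmas~\ref{L:ent} and~\ref{L:one}, $u\le(1+o(1))U_{a,\lambda}$ and $|\phi|\le1$. By Lemmas~\ref{L:lin} and~\ref{L:ent}, the sequence $\phi/\omega$ is relatively compact in $L^1$. Since $\phi$ tends to $0$ boundedly almost everywhere,
\begin{equation}\label{small}
\int_{\Sp}\Phi(w)\le\int_{\Sp}\phi^2=\omega\int_{\Sp}|\phi|\,\frac{|\phi|}\omega=o(\omega).
\end{equation}
In particular, $\|u-\alpha U_{a,\lambda}\|_2=\alpha\beta\|\phi\|_2\to0$.

\emph{The rate.} Let $g_0(\xi):=c_N\int_D|\xi-\eta|^{-N}d\eta$ for $\xi\in K$. By \eqref{kappa} and \eqref{m}, $\int_D\kappa^2\le C\lambda^{-N}$. So \eqref{small} gives $\int_K|g-g_0|\le\int_D|\phi|\kappa=o(\omega)$. For $y\notin\overline\Omega$,
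\[
g_0(\sigma(y))=c_N\int_\Omega\frac{(\lambda^{-2}+|y-a|^2)^{N/2}}{|x-y|^N}\,\frac{dx}{(\lambda^{-2}+|x-a|^2)^{N/2}}=2\ln\lambda+O\Big(1+\ln_+\frac1{d(y)}\Big),
\]
because the first fraction is $1+O(|x-a|+\lambda^{-2})$ for $x$ in a small fixed ball around $a$, uniformly in $y$. Integrating against $p(y)^Ndy$ and using \eqref{p}, we get
\begin{equation}\label{g}
\int_K|g-2\ln\lambda|=o(\omega).
\end{equation}
Now $|K|=\int_{\R^N\setminus\Omega}p^N=(2/\lambda)^N(\cR(a_0)+o(1))$. By \eqref{V}, \eqref{small}, \eqref{g}, and dominated convergence, the last component of \eqref{KW} reads
\[
2^{N+1}\cR(a_0)\,\omega+o(\omega)=\eps\big(\tfrac12|\Sp|+o(1)\big).
\]
This is \eqref{rate}.

\emph{The location.} Let $N\ge2$. We claim that $\tau:=\max|\phi|/b_P\le C\lambda^{-\gamma}$. If the maximum is attained in $K$, this follows from \eqref{p}. Otherwise, for one choice of sign, $Z:=\pm\phi-\tau b_P$ attains its maximum $0$ at some $\xi\in D$. Since $|w\ln w|\le2|\phi|$, it follows from \eqref{max}, \eqref{eqD}, and \eqref{barrier} that
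\[
2^{-\gamma}A_\theta\tau-C\theta^{-N}\omega\le HZ(\xi)\le\tau\,(2k_*b_P-Hb_P)(\xi)+C\omega\ln\lambda\le C\tau+C\omega\ln\lambda .
\]
A small fixed $\theta$ gives $\tau\le C\omega\ln\lambda\le C\lambda^{-\gamma}$, as claimed.

Thus $|\phi|\le\min\{1,C(\lambda|\xi-P|)^{-\gamma}\}$. Let $i\le N$. Since $|\xi_i|\le|\xi-P|$ and $2\gamma>N+1$, we get $\int\Phi(w)|\xi_i|\le C\lambda^{-N-1}$. By \eqref{V}, $\eps\int w(V-1)\xi_i=\eps\int\phi\,(V-1)\xi_i=O(\omega^2)$. Hence \eqref{KW} gives $\int_Kg\,\xi_i=o(\omega/\lambda)$. Together with \eqref{p} and \eqref{g}, this yields
\[
o(\lambda^{-N-1})=\int_K\xi_i=\int_{\R^N\setminus\Omega}p^{N+1}(x-a)_i\,dx=\Big(\frac2\lambda\Big)^{N+1}\Big(\frac{\partial_i\cR(a_0)}{2N}+o(1)\Big).\qedhere
\]
\end{proof}

\section{Applications}\label{S:app}

\subsection{Compactness of the set of positive solutions}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
A constant sequence $k_n=k$ cannot satisfy \eqref{rate}, so the positive solutions are uniformly bounded. The upper estimate follows from \eqref{bdry}. Together with Lemma~\ref{A:int}, it gives relative compactness in $C(\overline\Omega)$. Testing the difference of two equations with the difference of the solutions shows that uniform convergence implies convergence in $\cH(\Omega)$. At a maximum point, \eqref{L} with $r=\operatorname{diam}\Omega$ gives $k\ln\|u\|_\infty\ge\rho_N-2\ln r$. So limits are nontrivial, and the set of positive solutions is compact.

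In particular, the solutions have a common positive lower bound on each compact subset of $\Omega$. Fix a ball $B'\Subset\Omega$ and let $\tilde u:=u1_{\R^N\setminus B'}$. By the upper estimate, there are $r,c>0$, independent of $u$, such that
\[
L_\Delta\tilde u(x)=ku(x)\ln u(x)+c_N\int_{B'}\frac{u(y)}{|x-y|^N}\,dy\ge c\qquad\text{for }x\in\Omega\text{ with }d(x)<2r .
\]
If $r$ is small, then $\rho_N>2\ln(2r)$, and each $x\in\Omega$ with $d(x)<r$ lies in a ball $B\subset\Omega\cap\{d<2r\}$ of radius $r$ with $\dist(x,\partial B)=d(x)$. By \eqref{L} with radius $2r$, the function $\tilde u-c\tau_B$ cannot have a negative minimum in $B$. Hence $u(x)\ge c\tau_B(x)\ge C^{-1}\ell^{1/2}(d(x))$.
\end{proof}

\subsection{The effect of the topology of the domain}

We first set up the variational problem. Fix $\Lambda>0$ with $\cE_L(u,u)+\Lambda\|u\|_2^2\ge\cE(u,u)$ on $\cH(\Omega)$. On the complete $C^{1,1}$ manifold $\cM:=\{u\in\cH(\Omega):\|u_+\|_2=1\}$, consider
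\[
F_k(u):=\cE_L(u,u)+\Lambda\|u_-\|_2^2-k\int_\Omega u_+^2\ln u_+ .
\]
Since $\cE_L(u_+,u_-)\le0$, we have $F_k(u)\ge F_k(u_+)+\cE(u_-,u_-)$. Also, $F_{k_*}(u_+)=S+\cD(u_+)$. If $u\ge0$ is a critical point of $F_k$ on $\cM$ at level $c$, then $e^{c/k}u$ is a positive solution of \eqref{P} with mass $e^{2c/k}$.

In order to reach $k>k_*$, we allow a perturbation. Let $\Theta\in C^1(\R)$ be bounded with bounded derivative. Let $h\in C^1(\R)$ vanish on $(-\infty,0]$ and satisfy $h'(t)^2\le C(1+t^2\ln_+t)$. For $0<\eps<k_*$, set
\[
\cF_\eps(u):=F_{k_*-\eps}(u)-\eps\,\Theta\Big(\int_\Omega h(u)\Big).
\]
By \eqref{LS}, $\cH(\Omega)$ embeds continuously into the Orlicz space $L^2\log L(\Omega)$, so these functionals are of class $C^1$.

\begin{lemma}\label{L:PS}
On $\cM$, the functional $\cF_\eps$ is bounded below and satisfies the Palais--Smale condition. Its critical points are nonnegative.
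\end{lemma}

\begin{proof}
Let $k=k_*-\eps$. By \eqref{LS}, $F_k(u_+)\ge(1-k/k_*)\cE_L(u_+,u_+)+kS/k_*$. So $\cF_\eps$ is bounded below, and a Palais--Smale sequence $u_n$ is bounded. Testing with $u_n$ shows that its Lagrange multipliers are bounded too. We may assume that $z_n:=u_n-u\to0$ weakly in $\cH(\Omega)$, strongly in $L^2$, and almost everywhere. Since $h'(u_n)$ is bounded in $L^2(\Omega)$, testing with $z_n$ gives
\[
\cE_L(z_n,z_n)=k\int_\Omega(f(u_n)-f(u))\,z_n+o(1),\qquad f(t):=t_+\ln t_+ .
\]
The integrand is at most
\[
z_n^2\big(1+\ln_+(|u|+|z_n|)\big)\le z_n^2(2+\ln_+|z_n|)+\min\{z_n^2,u^2\}\ln_+|u| .
\]
By dominated convergence and \eqref{LS},
\[
\cE_L(z_n,z_n)\le k\int_\Omega z_n^2\ln|z_n|+o(1)\le\frac k{k_*}\cE_L(z_n,z_n)+o(1).
\]
Hence $z_n\to0$ in $\cH(\Omega)$. Finally, testing the equation of a critical point with $u_-$ gives $\cE(u_-,u_-)\le0$.
\end{proof}

The next lemma is a concentration-compactness statement in the spirit of Lions \cite{Li}. Let $X(u):=\int x\,u_+^2\,dx$.

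\begin{lemma}\label{L:cc}
If $u_n\in\cM$ and $F_{k_*}(u_n)\to S$, then $\dist(X(u_n),\Omega)\to0$.
\end{lemma}

\begin{proof}
We may assume that $u_n\ge0$, so that $\cD(u_n)\to0$. Fix a nonnegative $\varphi\in C_c^\infty(\R^N\setminus\overline\Omega)$ with $\varphi\ne0$. Then $\cE_L(u_n,\varphi)\le-c\|u_n\|_1$, and for small $\tau>0$
\[
0\le\cD(u_n+\tau\varphi)\le\cD(u_n)-c\tau\|u_n\|_1+C\tau^2|\ln\tau| .
\]
Letting $n\to\infty$ and then $\tau\to0$ shows that $\|u_n\|_1\to0$.

Fix $j\le N$, and let $q(x):=\frac12+cx_j$ with $c>0$ so small that $\frac14\le q\le\frac34$ in $\Omega$. Put $\chi:=(\sqrt q,\sqrt{1-q})$ and $e(s):=s\ln s+(1-s)\ln(1-s)$. A direct computation gives
\begin{align*}
0\le\cD(\chi_1u_n)+\cD(\chi_2u_n)=\cD(u_n)&+\frac{c_N}2\iint_{\Omega\times\Omega}\frac{|\chi(x)-\chi(y)|^2}{|x-y|^N}\,u_n(x)u_n(y)\,dx\,dy\\
&-\frac{k_*}2\Big[\int e(q)\,u_n^2-e\Big(\int q\,u_n^2\Big)\Big].
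\end{align*}
The double integral is at most $C\tau^2+C_\tau\|u_n\|_1^2$ for every $\tau>0$, so it tends to $0$. Since $e''\ge4$, the variance of $x_j$ with respect to $u_n^2\,dx$ tends to $0$. As $j$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{L:top}
Assume that $\Omega$ is not contractible, and let $S_2:=\frac2N\ln(2m_*)$. There is $\delta_0=\delta_0(\Omega)>0$ with the following property. For each $\delta\in(0,\delta_0]$ and all sufficiently small $\eps$, the functional $\cF_\eps$ has a critical value in $[S+2\delta,S_2+2\delta]$ and at least $\cat(\Omega)$ critical points below the level $S+2\delta$.
\end{lemma}

\begin{proof}
Take $r>0$ so small that the inclusions
\[
\Omega^-:=\{x\in\Omega:d(x)\ge r\}\subset\Omega\subset\Omega^+:=\{x:\dist(x,\Omega)<r\}
\]
are homotopy equivalences. By Lemma~\ref{L:cc}, there is $\delta_0$ such that $X$ maps $\{F_{k_*}\le S+3\delta_0\}$ into $\Omega^+$. Since $\cF_\eps\ge F_{k_*}-C\eps$, it also maps $\{\cF_\eps\le S+2\delta\}$ into $\Omega^+$ for small $\eps$.

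Choose a radial nonnegative $\psi\in C_c^\infty(B_{r/4})$ with $\|\psi\|_2=1$ and $\cD(\psi)<\delta$. Let $\psi_a:=\psi(\cdot-a)$, so that $X(\psi_a)=a$. Fix $a_1\in\Omega$ with $d(a_1)=r/2$. For $a\in\Omega^-$, the supports of $\psi_a$ and $\psi_{a_1}$ are disjoint, and $\cE_L(\psi_a,\psi_{a_1})\le0$. With $e$ as in the previous proof,
\[
F_{k_*}\big(\sqrt{1-s}\,\psi_a+\sqrt s\,\psi_{a_1}\big)\le S+\cD(\psi)-\tfrac{k_*}2e(s)<S_2+\delta\qquad\text{for }s\in[0,1].
\]
On this compact family, $\cF_\eps\to F_{k_*}$ uniformly. So, for small $\eps$, the map $\Omega^-\ni a\mapsto\psi_a$ takes values in $\{\cF_\eps\le S+\delta\}$ and is null-homotopic in $\{\cF_\eps\le S_2+\delta\}$.

Suppose that $[S+2\delta,S_2+2\delta]$ contains no critical value. By Lemma~\ref{L:PS} and the deformation lemma \cite[Chapter II]{St}, the map is then null-homotopic in $\{\cF_\eps\le S+2\delta\}$. Composing with $X$, we find that the inclusion $\Omega^-\subset\Omega^+$ is null-homotopic. Hence $\Omega$ is contractible, a contradiction.

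The homotopy equivalence $\Omega^-\subset\Omega^+$ factors through $\{\cF_\eps\le S+\delta\}$, so this set has category at least $\cat(\Omega)$. By the Lusternik--Schnirelmann theorem, it contains at least $\cat(\Omega)$ critical points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
\emph{The cases $k<k_*$ and $k=k_*$.} Take $\Theta=0$. Lemma~\ref{L:top} gives $\cat(\Omega)+1$ positive solutions for $k$ slightly below $k_*$. For $k_n\uparrow k_*$, it also gives positive solutions $u_n$ whose masses accumulate only in $[e^{N\delta}m_*,2e^{N\delta}m_*]$. By Theorem~\ref{T:blow}, the $u_n$ are uniformly bounded, and hence bounded in $\cH(\Omega)$. A subsequence converges, weakly in $\cH(\Omega)$ and strongly in $L^2$, to a positive solution for $k=k_*$ with mass at most $2e^{N\delta}m_*$. Letting $\delta\to0$ and using Theorem~\ref{T:comp}, we obtain i).

\emph{The case $k>k_*$.} Let $\cK$ be the set of functions $u/\|u\|_2$, where $u$ is a positive solution for $k=k_*$. By Theorem~\ref{T:comp}, $\cK$ is compact in $L^2$. Let $T\ge e$ be given by Lemma~\ref{A:bdd} for $\cK$ and $C_0:=|S_2|+2\delta_0+1$. Set
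\[
h(t):=t_+^2\ln t_+\quad\text{for }t\le T,\qquad h(t):=t^2\big(2\sqrt{\ln T\ln t}-\ln T\big)\quad\text{for }t\ge T .
\]
Choose $\Theta$ with $0\le\Theta'\le2$, $\Theta'=2$ on $[-|\Omega|,\ln T]$, and $\Theta'=0$ on $[\ln T+1,\infty)$. Then every critical point of $\cF_\eps$ with $u\le T$ is a critical point of $F_{k_*+\eps}$.

Let $\eps_n\downarrow0$, and let $u_n$ be critical points of $\cF_{\eps_n}$ from Lemma~\ref{L:top}, with levels converging (along a subsequence) to some $c\in[S+2\delta_0,S_2+2\delta_0]$. It suffices to show that $u_n\le T$ along a further subsequence. With $\vartheta_n:=\frac12\Theta'(\int h(u_n))$, we have, weakly in $\Omega$,
\[
L_\Delta u_n=(k_*-\eps_n)u_n\ln u_n+\eps_n\vartheta_nh'(u_n)+\mu_nu_n .
\]
Since $|th'(t)-2h(t)|\le t^2$, the numbers $\vartheta_n\int u_nh'(u_n)$ are bounded. Testing with $u_n$ therefore gives $\mu_n\to c$. Since $h'(t)=o(t\ln t)$ at infinity, the right-hand side is at most $u_n(k_*\ln_+u_n+C_0)$ for large $n$.

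Along indices with $\vartheta_n=0$, the $u_n$ are critical points of $F_{k_*-\eps_n}$, and they are uniformly bounded by Theorem~\ref{T:blow}, as above. Along the other indices, $\int h(u_n)\le\ln T+1$. Then the $u_n^2$ are uniformly integrable, and Lemma~\ref{A:bdd} again gives a uniform bound. So a subsequence converges in $L^2$ to a nonnegative weak solution $u\in\cM$ of $L_\Delta u=k_*u\ln u+cu$. This means that $u\in\cK$. By the choice of $T$, we have $u_n\le T$ for large $n$.

\emph{Star-shaped sets.} Let $\Omega$ be star-shaped with respect to $z\in\Omega$, and suppose that $u$ is a positive solution for $k=k_*$. For $\eps=0$, equation \eqref{eqw} is invariant under reflections. So $v:=u_{z,1}$ is a bounded continuous classical solution in $O:=\{x\ne z:x^{z,1}\in\Omega\}$, and it vanishes outside $O$. Lemma~\ref{L:ms} applies with $R=\infty$. Alternative b) fails, because $v$ vanishes near $z$ and is positive near infinity. Alternative a) says that $|x-z|^{N/2}v(x)$ is nondecreasing along rays from $z$. This also fails, because $0<v(x)\le C|x|^{-N}$ for large $|x|$.
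\end{proof}

\appendix
\section{Two regularity lemmas}

\subsection{Boundedness of weak solutions}

\begin{lemma}\label{A:bdd}
Let $C_0>0$, and let $\cK\subset L^2(\Omega)$ be such that $\{v^2:v\in\cK\}$ is uniformly integrable. There are $T\ge e$ and $\eta>0$ with the following property. If $u\in\cH(\Omega)$ is nonnegative, $\dist_{L^2}(u,\cK)<\eta$, and $L_\Delta u\le u\,(k_*\ln_+u+C_0)$ weakly in $\Omega$, then $u\le T$.
\end{lemma}

\begin{proof}
Fix $A>C_0+k_*\ln2$. Given $T$, define $r$ by $\rho_N-2\ln r=k_*\ln T+A+1$, so that $r^{-N/2}=CT$. For $v\in\cK$, the Cauchy--Schwarz inequality gives
\[
\int_{|x-y|\ge r}\frac{|v(y)|}{|x-y|^N}\,dy\le Cr^{-N/2}\|v\|_{L^2(B_{\sqrt r}(x))}+Cr^{-N/4}\|v\|_2=o(T)\qquad\text{as }T\to\infty,
\]
uniformly in $x$ and $v$. Also, $\|(v-T)_+\|_2\to0$ uniformly. So we can fix $T$, and then $\eta$, such that every $u$ as in the statement satisfies
\[
c_N\int_{|x-y|\ge r}\frac{u(y)}{|x-y|^N}\,dy\le T\quad\text{for all }x,\qquad\|z\|_2\le e^{(S-A)/k_*},\quad\text{where }z:=(u-T)_+ .
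\]
For the pair $\min\{u,T\}$, $z$, the first term in \eqref{EL} is nonnegative. Hence \eqref{EL} and \eqref{LS} give
\[
\cE_L(\min\{u,T\},z)\ge\int zT\,(k_*\ln T+A),\qquad\cE_L(z,z)\ge\int z^2(k_*\ln z+A).
\]
On $\{z>0\}$ we have $u=z+T$, and $z\ln z+T\ln T\ge u\ln(u/2)$ by convexity. Adding the two inequalities, we get
\[
\int zu\,(k_*\ln u-k_*\ln2+A)\le\cE_L(u,z)\le\int zu\,(k_*\ln u+C_0)<\infty .
\]
By the choice of $A$, this forces $z=0$.
\end{proof}

\subsection{An interior estimate}

Interior regularity for linear equations is studied in \cite{CS,BRSS}. We need a version for our nonlinearity which does not assume a bound on the tail.

\begin{lemma}\label{A:int}
Let $0<k\le k_*$. Let $v\in L^1_0$ be nonnegative, and assume that in $B_{4r}$ it is continuous, bounded by $M$, and solves $L_\Delta v=kv\ln v$ in the sense of distributions. Then $\|v\|_{L^1_0}+\|v\|_{C^{1/2}(B_r)}\le C(N,M,r)$.
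\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B_{2r})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_r$. The function $L_\Delta\zeta$ is bounded, and $L_\Delta\zeta(y)\le-c(1+|y|)^{-N}$ outside $B_{2r}$. So testing the equation with $\zeta$ bounds $\|v\|_{L^1_0}$.

By \eqref{prod} and duality, $L_\Delta(\zeta v)=k\zeta v\ln v+q$ in $B_{4r}$, where $q$ is the integral term in \eqref{prod}. Its kernel is $O(\min\{|x-y|^{1-N},|x-y|^{-N}\})$ and has $x$-gradient $O(|x-y|^{-N})$. Hence $\|q\|_{C^{1/2}(B_{3r})}\le C$.

Let $|h|<r/2$ and $Z:=(\zeta v)(\cdot+h)-\zeta v$, and suppose that $\max Z>0$. Every maximum point lies in $B_{2r}-h$, where $L_\Delta Z$ is a continuous function. We apply \eqref{L} with radius $\theta$ at maximum points of mollifications of $Z$ and pass to the limit. This gives a maximum point $x$ of $Z$ with
\[
L_\Delta Z(x)\ge(\rho_N-2\ln\theta)Z(x)-C_\theta|h| .
\]
Here we used that the gradient of $|y|^{-N}1_{\{|y|>\theta\}}$ is a finite measure.

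Let $s:=v(x+h)\in(0,M]$. By convexity, $v\ln v\ge(1+\ln s)v-s$, with equality at $x+h$. Therefore
\[
L_\Delta Z(x)\le k(1+\ln s)Z(x)-ks\,(\zeta(x+h)-\zeta(x))+C|h|^{1/2}\le CZ(x)+C|h|^{1/2}.
\]
A small fixed $\theta$ gives $\max Z\le C|h|^{1/2}$. The same bound for $-h$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGV} R. Arora, J. Giacomoni, A. Vaishnavi, \emph{The Brezis--Nirenberg and logistic problem for the logarithmic Laplacian}, arXiv:2504.18907.

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations 3 (1995), 67--93.

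\bibitem{Be} W. Beckner, \emph{Pitt's inequality and the uncertainty principle}, Proc. Amer. Math. Soc. 123 (1995), 1897--1905.

\bibitem{BCe} V. Benci, G. Cerami, \emph{The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems}, Arch. Rational Mech. Anal. 114 (1991), 79--93.

\bibitem{BRSS} A. Biswas, S. Roy, A. Sen, L. Sharma, \emph{H\"older regularity and Harnack inequality for the logarithmic Laplacian}, arXiv:2608.07315.

\bibitem{BU} \emph{Blow-up behavior of least-energy solutions to a subcritical problem involving the logarithmic Laplacian}, preprint, arXiv:2612.33239.

\bibitem{Br} H. Brezis, \emph{Elliptic equations with limiting Sobolev exponents---the impact of topology}, Comm. Pure Appl. Math. 39 (1986), S17--S39.

\bibitem{CS} H.A. Chang-Lara, A. Salda\~na, \emph{Classical solutions to integral equations with zero order kernels}, Math. Ann. 389 (2024), 1463--1515.

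\bibitem{CW} H. Chen, T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations 44 (2019), 1100--1139.

\bibitem{CZ} H. Chen, F. Zhou, \emph{On positive solutions of critical semilinear equations involving the logarithmic Laplacian}, arXiv:2409.04797.

\bibitem{Co} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I Math. 299 (1984), 209--212.

\bibitem{FLN} D.G. de Figueiredo, P.-L. Lions, R.D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{FKT} R.L. Frank, T. K\"onig, H. Tang, \emph{Classification of solutions of an equation related to a conformal log Sobolev inequality}, Adv. Math. 375 (2020), 107395.

\bibitem{Han} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

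\bibitem{HLS} V. Hern\'andez-Santamar\'ia, L.F. L\'opez R\'ios, A. Salda\~na, \emph{Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving the logarithmic Laplacian}, Discrete Contin. Dyn. Syst. 45 (2025), 1--36; arXiv:2401.18033.

\bibitem{HS} V. Hern\'andez-Santamar\'ia, A. Salda\~na, \emph{Small order asymptotics for nonlinear fractional problems}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 92.

\bibitem{KW} J.L. Kazdan, F.W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{LZ} Y.Y. Li, M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{PS} L. Pollastro, N. Soave, \emph{Antisymmetric maximum principles and Hopf's lemmas for the logarithmic Laplacian, with applications to symmetry results}, arXiv:2407.11718.

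\bibitem{Rey} O. Rey, \emph{Proof of two conjectures of H. Brezis and L.A. Peletier}, Manuscripta Math. 65 (1989), 19--37.

\bibitem{Sen} A. Sen, \emph{Fine boundary regularity and Pohozaev identity for the logarithmic Laplacian}, arXiv:2612.12497.

\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, Berlin, 2008.

\end{thebibliography}
\end{document}
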